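\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\zp}{{\mathbb Z}_p}
\newcommand{\qp}{{\mathbb Q}_p}
\newcommand{\cp}{{\mathbb C}_p}
\newcommand{\fp}{{\mathbb F}_p}
\newcommand{\op}{{\mathcal O}}
\newcommand{\ip}{{\mathfrak m}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\snc}{\mathcal{S}_0}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\wideg}{\mathrm{ord}_x}
\newcommand{\diff}{\mathrm{diff}}
\newcommand{\Llf}{\Lambda_f}
\newcommand{\Oof}{\Omega_f}
\newcommand{\ps}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Galois extensions without a commuting series]{Galois extensions of $p$-adic dynamical systems without a commuting series}
\author{Claude}
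\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a noninvertible power series of finite Weierstrass degree over the integers of a $p$-adic field, with no critical point in the open unit disk. We show that either $f$ is an endomorphism of a formal group, or the roots of its $n$th iterate generate an extension whose degree is doubly exponential in $n$. It follows that the theorem of Sarkis and Specter on height-one commuting pairs with Galois root fields holds with no commuting series at all, in every height and over every $p$-adic field. In height one over $\zp$ we obtain the exact order of the logarithm of the degree, and we determine which series with inseparable reduction escape the lower bound when critical points are allowed.
\end{abstract}

\maketitle

\section{Introduction}

A formal group over a $p$-adic integer ring leaves two traces on each of its noninvertible endomorphisms. The endomorphism commutes with many invertible series, and the roots of its iterates generate small Galois extensions. Lubin's conjecture asks whether the formal group can be recovered from the first trace. This note shows that it can be recovered from the second.

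\subsection{Notation and motivation}
Let $K$ be a finite extension of $\qp$ with ring of integers $\op$, maximal ideal $\ip$, and residue field $\kappa$. The valuation $v$ on $\cp$ satisfies $v(p)=1$, and $|x|=p^{-v(x)}$. Following \cite{Lubin,SS}, let $\snc(\op)$ be the set of $g\in x\op\ps{x}$ with $g'(0)\neq0$. We write $g^{\circ n}$ for the $n$th iterate of $g$, $\bar g$ for its reduction, $\wideg(g)$ for its Weierstrass degree, and $g(x+Z)=\sum g^{[i]}(x)Z^i$ for its Taylor expansion. Formal groups are commutative and of dimension one.

Throughout, $f\in\snc(\op)$ is noninvertible and $q=\wideg(f)$ is finite. Let $\Llf(n)$ be the set of roots of $f^{\circ n}$ in the open unit disk, and put
$$\Oof(n)=\Llf(n)\setminus\Llf(n-1),\qquad \Llf=\textstyle\bigcup_n\Llf(n),\qquad K_n=K(\Llf(n)).$$
Since $\Gal(K_n/K)$ acts faithfully on a rooted tree of depth $n$ with at most $q$ branches at each vertex, we always have
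\begin{equation}\label{eq:trivial}
\log[K_n:K]=O(q^n).
\end{equation}

Lubin \cite{Lubin} suggested that a formal group must be responsible whenever $f$ commutes with a nontorsion invertible series $u$. Sarkis and Specter confirmed this in the following case \cite{SS}. Let $e=p-1$ if $p>2$ and $e=2$ if $p=2$.

\begin{thm}\label{thm:SS}
Let $f,u\in\snc(\zp)$ commute, where $\wideg(f)=p$, $v(f'(0))=1$, and $v(u'(0)-1)$ is $1$ if $p>2$ and $2$ if $p=2$. If $\qp(\pi)/\qp$ is Galois for every $\pi\in\Llf$, then $f$ and $u$ commute with a torsion series of order $e$. Hence, by \cite{Sarkis}, they are endomorphisms of a formal group over $\zp$.
\end{thm}

Later work has mostly kept $u$ and removed the Galois hypothesis. Specter \cite{Specter} did so in height one over $\zp$, Berger \cite{Berger17,Berger19} for full commuting families and for higher heights over $\zp$, and Debaisieux \cite{Debaisieux} in height one over any $\op$. The closest results that use a Galois hypothesis concern series congruent to a power of Frobenius. For such polynomials Berger \cite{Berger16} showed that a Galois tower of iterated preimages comes from a relative Lubin--Tate group, and Poyeton \cite{Poyeton} developed this into a criterion for Lubin's conjecture. The ramification of non-Galois iterated towers is studied in \cite{AHPW,Sing}.

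We remove $u$, impose no congruence with Frobenius, and weaken the Galois hypothesis to a bound on degrees. Call $f$ \emph{\'etale} if $f'(0)$ divides $f'(x)$ in $\op\ps{x}$, or equivalently if $f'$ has no zero in the open unit disk. An endomorphism of a formal group is \'etale, because it multiplies the invariant differential by its linear coefficient. Our main result is the following.

\begin{mainthm}\label{thm:main}
Let $f\in\snc(\op)$ be noninvertible, \'etale, and of finite Weierstrass degree.
\begin{enumerate}
\item If $f$ is an endomorphism of a formal group over $\op$, then $\log[K_n:K]=O(n)$.
\item If not, there is a $c>0$ such that, for all large $n$ and every $\pi\in\Oof(n)$, the Galois group of the normal closure of $K(\pi)/K$ has a normal $p$-subgroup requiring at least $c|f'(0)|^{-n}$ generators. In particular,
$$\log_p[K_n:K]\geq c\,|f'(0)|^{-n}.$$
\end{enumerate}
\end{mainthm}

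By \eqref{eq:trivial}, the bound in (2) has the exact order whenever $|f'(0)|=1/q$, as it does in the setting of Theorem \ref{thm:SS}. That theorem is contained in the first case of the next statement.

\begin{cor}\label{cor:galois}
Let $f\in\snc(\op)$ be noninvertible of finite Weierstrass degree. Suppose that either
\begin{enumerate}
\item $f'(0)$ is a uniformizer or $f$ is \'etale, and $K(\pi)/K$ is Galois for infinitely many $\pi\in\Llf$; or
\item $f$ is \'etale and $\Gal(K(\Llf)/K)$ is a $p$-adic Lie group.
\end{enumerate}
Then $f$ is an endomorphism of a formal group over $\op$. In particular, some torsion series of order $e$ in $\snc(\op)$ commutes with every element of $\snc(\op)$ that commutes with $f$.
\end{cor}

One might hope to replace \'etaleness by the usual hypothesis in Lubin's conjecture, that the iterates of $f$ have simple roots. This fails for $x^p+p^3x$. In height one over $\zp$ we can identify all the exceptions with inseparable reduction.

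\begin{thm}\label{thm:critical}
Let $f\in\snc(\zp)$ satisfy $\wideg(f)=p$ and $\bar f'=0$. If $f$ commutes with some $h\in\snc(\zp)$ such that $\bar h=x^p$, then $\log[K_n:\qp]=O(n^2)$. Otherwise $\log[K_n:\qp]\asymp p^n$.
\end{thm}

We do not determine the exact order in Main Theorem \ref{thm:main}(2) when $|f'(0)|>1/q$, nor when the bound $O(n^2)$ is attained.

\begin{remark}
Here is the plan of the proof. If the Galois groups are small, their deep ramification subgroups commute with one another (Section \ref{sec:central}). This lets us express certain conjugates of a root $\pi$ as polynomials in $\pi$ with bounded coefficients. We then borrow from \cite{SS} the idea of passing to a limit of such interpolating series, but we expand them around $\pi$ instead of around $0$. As $\pi$ approaches the boundary of the disk, the limits become translations of an integral formal group (Section \ref{sec:boundary}). Section \ref{sec:frob} is needed only for Theorem \ref{thm:critical}.
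\end{remark}

\section{Roots and ramification}\label{sec:roots}

We first recall ramification theory in the normalization given by $v$; see \cite[Chapter IV]{Serre} and, for non-Galois extensions, \cite[Appendice]{Deligne}. For $E/\qp$ finite and $t>0$, let $G_E^t$ be the subgroup of the absolute Galois group $G_E$ whose usual upper index is $t\cdot e(E/\qp)$. It is a normal pro-$p$ subgroup.

Let $E'/E$ be finite and let $\varpi$ be a uniformizer of $E'$. As $\sigma$ runs over the embeddings of $E'$ that fix the maximal unramified subextension of $E'/E$, put
$$i(\sigma)=v(\sigma\varpi/\varpi-1),\quad \phi_{E'/E}(x)=\sum_\sigma\min\{i(\sigma),x\},\quad \delta(E'/E)=\sum_{\sigma\neq1}i(\sigma).$$
If $\diff$ denotes the valuation of the different, then $\diff-1\leq\delta\leq\diff$. We have $x\leq\phi(x)\leq x+\delta$, with equality on the right once $x$ exceeds every finite $i(\sigma)$. The functions $\phi$ compose in towers, and
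\begin{gather}
G_{E'}^x=G_{E'}\cap G_E^{\phi(x)},\label{eq:sub}\\
G_E^{\phi(x)}\text{ induces exactly the embeddings $\sigma$ with }i(\sigma)\geq x.\label{eq:orbit}
\end{gather}
It follows that
\begin{equation}\label{eq:shift}
\text{if $G_E^t$ fixes $E'$, then $\delta(E'/E)\leq t$ and $G_E^{t+x}\subseteq G_{E'}^x$ for all $x>0$.}
\end{equation}

\emph{Until the end of Section \ref{sec:frob} we assume that $\bar f'=0$.} This holds if $f$ is \'etale. Let $\mu>0$ be the least valuation of a coefficient of $f'$, and let $\eta$ be the valuation of a uniformizer of $K$. Since $\bar f$ is a series in $x^p$,
\begin{equation}\label{eq:contract}
v(f(x)-f(y))\geq\min\{v(x-y)+\eta,\;p\,v(x-y)\}
\end{equation}
on the open unit disk. A sequence $(\pi_n)_{n\geq0}$ in the disk is \emph{$f$-consistent} if $\pi_0=0$, $\pi_1\neq0$, and $f(\pi_{n+1})=\pi_n$.

\begin{lemma}\label{lemma:roots}
There are constants $n_0$ and $B$ with the following properties.
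\begin{enumerate}
\item If $n\geq n_0$ and $\pi\in\Oof(n)$, then $v(\pi)=O(q^{-n})$ and $v(f'(\pi))=\mu+O(q^{-n})$. If moreover $f(\pi')=\pi$, then $K(\pi')/K(\pi)$ is totally ramified of degree $q$.
\item Finitely many $f$-consistent sequences contain a conjugate of every element of $\Llf$.
\item Distinct $\pi,\pi'\in\Oof(n)$ satisfy $v(\pi-\pi')<B$.
\item For each $\epsilon>0$ there is a $J=J(\epsilon)$ such that $f^{\circ J}(\pi)=f^{\circ J}(\pi')$ whenever $\pi,\pi'\in\Oof(n)$ and $v(\pi-\pi')\geq\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:contract} with $y=0$, the valuations on $\Oof(n)$ tend uniformly to $0$. Once they are small, $v(f(\pi))=qv(\pi)$ and $v(f'(\pi))=\mu+kv(\pi)$ for a fixed $k$. This gives the two estimates.

The $G_K$-orbit of $\pi$ has at least $\eta/v(\pi)$ elements, so the number of orbits in $\Oof(n)$ is bounded. It is nondecreasing in $n$, so the orbits eventually form finitely many chains under $f$. This proves (2). Along a chain, the positive integer $e(K(\pi)/\qp)v(\pi)$ is multiplied at each step by $e(K(\pi')/K(\pi))/q\leq1$. It is therefore eventually constant, which completes (1). (This last argument is also used in \cite[\S2]{Poyeton}.)

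For (3), applying $f$ does not decrease $v(\pi-\pi')$, so we may assume $f(\pi)=f(\pi')$. Taylor's formula then gives $v(\pi-\pi')\leq v(f'(\pi))$. This is bounded for $n\geq n_0$, and only finitely many pairs remain. Part (4) follows from (3) and \eqref{eq:contract}.
\end{proof}

Fix an $f$-consistent sequence $(\pi_n)$. Let $E_n=K(\pi_n)$, and let $M_n$ be the normal closure of $E_n/K$. The next lemma takes some care because $\pi_n$ need not be a uniformizer.

\begin{lemma}\label{lemma:diff}
We have $\diff(E_n/K)=\mu n+O(1)$.
\end{lemma}

\begin{proof}
Put $E=E_{n_0}$. The upper bound holds because $\diff(E_{n+1}/E_n)\leq v(f'(\pi_{n+1}))$ for $n\geq n_0$.

Let $\varpi$ be a uniformizer of $E_n$. The integer $j=v(\pi_n)/v(\varpi)$ is independent of $n$ for large $n$. Write $\pi_n=g(\varpi)$ with $g\in\op_E[x]$ of degree less than $[E_n:E]$, and suppose $[E_n:E]>j$. The nonzero terms of $g(\varpi)$ have distinct valuations, and so do those of $g'(\varpi)$. Hence $\wideg(g)=j$ and
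\begin{equation}\label{eq:gprime}
v(g'(\varpi))\leq v(j\varpi^{j-1})=O(1).
\end{equation}

We claim that $\diff(E_n/E)\to\infty$. Fix $m$ with $p^m>j$, and write $\bar f^{\circ m}=h(x^{p^s})$ with $h'\neq0$ and $s\geq m$. In $f^{\circ m}(\pi_n+Z)-\pi_{n-m}$, the coefficients of degree less than $p^s$ have valuation at least $\eta$, while the valuation of the coefficient of $Z^{p^s}$ tends to $0$. For large $n$ this series therefore has at least $p^s$ zeros of valuation at least $\epsilon=\eta/(2p^s)$. By Lemma \ref{lemma:roots}(1) they are the numbers $g(\sigma\varpi)-\pi_n$ for distinct $E_{n-m}$-embeddings $\sigma$. Now $g(x)-\pi_n$ is a unit of the power series ring times a product of $j$ factors $x-\alpha$, so each of these $\sigma$ has $v(\sigma\varpi-\alpha)\geq\epsilon/j$ for some $\alpha$. Two of them share the same $\alpha$. Thus $\diff(E_n/E_{n-m})\geq\epsilon/j$ for all large $n$, proving the claim.

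The module of differentials $\Omega^1_{\op_{E_n}/\op_E}$ is generated by $d\varpi$, and its annihilator is the different. By \eqref{eq:gprime} and the claim, there is an $l$ with $d\pi_l\neq0$ in $\Omega^1_{\op_{E_l}/\op_E}$. For $n\geq l$ this module injects into $\Omega^1_{\op_{E_n}/\op_E}$, by a count of lengths in the exact sequence of differentials of the tower. Since $d\pi_l=(f^{\circ(n-l)})'(\pi_n)\,d\pi_n$, we conclude that
$$\diff(E_n/E)>v\big((f^{\circ(n-l)})'(\pi_n)\big)\geq\mu(n-l).\qedhere$$
\end{proof}

Enlarge $B$ so that $|\delta(E_n/K)-\mu n|\leq B$ for all $n$.

\begin{lemma}\label{lemma:tau}
\begin{enumerate}
\item For $n\geq1$, the group $G_K^{\mu n+2B}$ fixes $M_n$, and $G_{E_n}^B\subseteq G_K^{\mu n}$.
\item For each $\epsilon>0$ there are $s,\epsilon'>0$ such that, for every large $n$, some $\tau_n\in G_K^{\mu n-s}$ satisfies $\epsilon'\leq v(\tau_n\pi_n-\pi_n)<\epsilon$.
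\end{enumerate}
\end{lemma}

\begin{proof}
For $E_n/K$ and $\sigma\neq1$ we have $i(\sigma)\leq v(\sigma\pi_n-\pi_n)<B$. So $\phi_{E_n/K}(B)=B+\delta(E_n/K)$ lies between $\mu n$ and $\mu n+2B$, and (1) follows from \eqref{eq:sub} and \eqref{eq:orbit}.

For (2), take $s>B+Bq^{J(\epsilon)}$. Define $x$ by $\phi_{E_n/K}(x)=\mu n-s$, and let $S=\{\sigma\mid i(\sigma)\geq x\}$. From $\delta(E_n/K)\leq\phi_{E_n/K}(x)+B|S|$ we get $|S|>q^{J(\epsilon)}$. By Lemma \ref{lemma:roots}(4), some $\sigma\in S$ has $x\leq v(\sigma\pi_n-\pi_n)<\epsilon$, and by \eqref{eq:orbit} it is induced by some $\tau_n\in G_K^{\mu n-s}$. To bound $x$ from below, fix $m$ with $\mu m\geq s+2B$. Then $\phi_{E_{n-m}/K}(B)\leq\mu n-s$, so $B\leq\phi_{E_n/E_{n-m}}(x)\leq q^mx$.
\end{proof}

\section{Fields of norms and centralizers}\label{sec:central}

We need a bound for the ramification of a representation over $\fp$ in terms of its dimension alone. It should be compared with the bounds of Caruso and Liu \cite{CL}, which are logarithmic in the Hodge--Tate weights. The proof combines the estimates for $\gamma-1$ familiar from \cite{CC} with a connectedness argument in the manner of \cite{AS}.

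\begin{prop}\label{prop:log}
There is a constant $C$, depending only on $K$, such that $G_K^t$ lies in the kernel of every continuous $\rho:G_K\to\mathrm{GL}_d(\fp)$ whenever $t\geq\log_pd+C$.
\end{prop}

\begin{proof}
By inducing to $G_{\qp}$ and restricting, and using \eqref{eq:sub} and \eqref{eq:shift}, we may assume $K=\qp(\mu_{p^2})$. Let $L$ be the compositum of $K(\mu_{p^\infty})$ and the field cut out by $\rho$. Let $K'$ be the maximal tame subextension of $L/K$, which is finite over $K$. Then $G_{K'}^t=G_K^t$, and $G=\Gal(L/K')$ is pro-$p$, so we may take $\rho(G)$ upper unitriangular.

Let $X\subseteq X'$ be the fields of norms \cite{Wintenberger} of $K'(\mu_{p^\infty})$ and $L$. The group $G$ acts on $X'$, and $X'/X$ is totally ramified with Galois group $H=\Gal(L/K'(\mu_{p^\infty}))$. The field $X$ is tame over $\fp(\!(T)\!)$, so $X=k(\!(S)\!)$ with $S^N\in k^\times T$ and $p\nmid N$. The quotient $G/H$ is topologically generated by $\gamma:T\mapsto(1+T)^{1+p^2}-1$. In this proof $v$ denotes the valuation of $X'$ with $v(T)=1$. Thus $v(\gamma x-x)\geq v(x)+p^2-1$ for $x\in X$.

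\emph{Step 1: an estimate in $X$.} Each $x\in X$ is uniquely $\sum_{i=0}^{p-1}(1+T)^ix_i^p$, and $v(x_i^p)\geq v(x)-p+1$. Put $\psi(x)=x_0$, so that
\begin{equation}\label{eq:psi}
v(\psi x)+1\geq(v(x)+1)/p.
\end{equation}
The operator $\gamma-1$ replaces $x_i$ by $(1+T)^{ip}\gamma x_i-x_i$, which for $i\neq0$ has valuation exactly $v(x_i)+p$. So $\gamma-1$ preserves $\ker\psi$, and there
\begin{equation}\label{eq:gamma}
v(x)\geq v(\gamma x-x)-p^2-p.
\end{equation}
Call $a\in X$ \emph{reduced} if $a=a^0+a^1$ with $\psi(a^0)=0$ and $v(a^1)\geq-2$. Modulo $\ker\psi$ and the elements $y^p-y$, we have $x\equiv\psi x$. By iterating \eqref{eq:psi}, every $x$ becomes reduced after adding some $y^p-y$.

Let $c=p^2+2p$ and $R\geq0$. We claim that for $a,u\in X$ with $a$ reduced,
\begin{equation}\label{eq:herr}
v(\gamma a-a-u^p+u)\geq-R\quad\Longrightarrow\quad v(a),\,v(u),\,v(u^p)\geq-R-c.
\end{equation}
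Indeed, $r=\gamma a^0-a^0-u^p+u$ also has $v(r)\geq-R$, and $\psi r=\psi u-u$. If $v(u)<-1$, then $v(u)=v(\psi r)$ by \eqref{eq:psi}. In either case $v(u)\geq-R/p-1$. Hence $v(\gamma a^0-a^0)\geq-R-p$, and \eqref{eq:gamma} gives the claim.

\emph{Step 2: a matrix of periods.} Write $M^{(p)}$ for the entrywise $p$th power of a matrix $M$. By additive Hilbert 90 there is a unitriangular $M$ over $X'$ with $\sigma M=M\rho(\sigma)$ for $\sigma\in H$. Then
$$M^{(p)}=AM,\qquad \sigma M=U_\sigma M\rho(\sigma)\quad(\sigma\in G),$$
where $A$ and $U_\sigma$ are unitriangular over $X$, and $U_\sigma$ depends only on $\sigma H$. Multiply $M$ on the left by unitriangular matrices over $X$, one superdiagonal at a time, to make every entry $a_{ij}$ of $A$ with $i<j$ reduced. With $U_\gamma=(u_{ij})$, the relation $\gamma(A)U_\gamma=U_\gamma^{(p)}A$ reads
$$\gamma a_{ij}-a_{ij}-u_{ij}^p+u_{ij}=\sum_{i<l<j}\big(u_{il}^pa_{lj}-\gamma(a_{il})u_{lj}\big).$$
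By \eqref{eq:herr} and induction on $j-i$, the elements $a_{ij}$, $u_{ij}$, and $u_{ij}^p$ have valuation at least $c-2c(j-i)$. From $M^{(p)}=AM$, the $(i,j)$ entries of $M$, and hence of $M^{-1}$, have valuation at least $-2c(j-i)$.

Now multiply the $i$th row of $M$ by $T^{2c(d-i)}$, keeping the names $M$, $A$, $U_\sigma$ for the resulting matrices. Then $M$, $T^{2cd}M^{-1}$, and $A$ are integral, and $U_\gamma\equiv1\bmod T$.

\emph{Step 3: conclusion.} Choose an integer $n$ with $w=p^{n-2}>2cdp$, and let $\sigma\in G_{K'}^n$. It suffices to show $\rho(\sigma)=1$. The image of $\sigma$ in $G/H$ is a $\zp$-power of $\gamma^w$. Consider the $\fp$-linear operator $\mathfrak g(Z)=\gamma(Z)U_\gamma$ on matrices over $X$. Since $\mathfrak g-1$ raises valuations by at least $1$, the operator $\mathfrak g^w-1=(\mathfrak g-1)^w$ raises them by at least $w$. As $U_{\gamma^i}=\mathfrak g^i(1)$, we get $U_\sigma\equiv1\bmod T^w$. Likewise $\sigma$ acts trivially on $\op_X/T^w$.

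Let $\varpi$ be a uniformizer of $X'$ with minimal polynomial $P$ over $X$. Write $M=\mathbf M(\varpi)$, where $\mathbf M$ is a matrix over $\op_X[z]$. The preceding paragraph gives
\begin{equation}\label{eq:Msigma}
M\rho(\sigma)\equiv\sigma M\equiv\mathbf M(\sigma\varpi)\bmod T^w.
\end{equation}
The field of norms respects ramification filtrations \cite[\S3.3]{Wintenberger}: an element of $G$ of upper index $t$ acts on $X'$ with lower index at least $\phi_{X'/X}^{-1}(t')$, where $t'$ is the lower index corresponding to $t$ in the cyclotomic tower. In our normalizations, the lower index $p^n-1$ of that tower corresponds to the upper index $n-1+1/p$. So $\sigma\varpi$ lies in the closed disk $\mathcal D=\{z\mid v(z/\varpi-1)\geq r\}$ with $\phi_{X'/X}(r)=w$. By the formula for $\phi$, we have $v(P)\geq w$ on $\mathcal D$.

The entries of $\mathbf M^{(p)}-A\mathbf M$ are divisible by $P$ in $\op_X[z]$. Hence $Y=M^{-1}\mathbf M-1$ is such that
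$$Y^{(p)}-Y=(M^{(p)})^{-1}(\mathbf M^{(p)}-A\mathbf M)$$
has valuation at least $w-2cdp>0$ on $\mathcal D$. After rescaling $\mathcal D$ to the unit disk, each entry of $Y$ is thus an integral polynomial whose reduction $y$ satisfies $y^p=y$. So $y$ is constant, and it is zero because $Y(\varpi)=0$. By \eqref{eq:Msigma}, the entries of $\rho(\sigma)-1$ have positive valuation. They lie in $\fp$, so they vanish.
\end{proof}

Let $r_n$ be the least positive integer such that every normal $p$-subgroup of $\Gal(M_n/K)$ can be generated by $r_n$ elements.

\begin{prop}\label{prop:central}
For each $s>0$ there is a constant $C_s$ such that, for large $n$ and $t\geq\log_pr_n+C_s$, the images of $G_K^t$ and $G_K^{\mu n-s}$ in $\Gal(M_n/K)$ commute.
\end{prop}

\begin{proof}
The image $N$ of $G_K^{\mu n-s}$ is a normal $p$-subgroup. Fix $m$ with $\mu m\geq s+2B$. By Lemma \ref{lemma:tau}(1), $N$ fixes $M_{n-m}$, so its orbits on the conjugates of $\pi_n$ have at most $q^m$ elements. Thus $N$ embeds in a product of $p$-groups of bounded order. The series $N_1=N$, $N_{i+1}=[N,N_i]N_i^p$ therefore reaches $1$ in a number of steps bounded independently of $n$.

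Let $F_i$ be the field cut out by the conjugation action of $G_K$ on $N/N_{i+1}$. Since $\dim N/N_2\leq r_n$, Proposition \ref{prop:log} shows that $G_K^t$ fixes $F_1$ for $t\geq\log_pr_n+C$. The map $\sigma\mapsto(x\mapsto\sigma x\sigma^{-1}x^{-1})$ embeds $\Gal(F_{i+1}/F_i)$ in the elementary abelian group $\mathrm{Hom}(N/N_2,N_{i+1}/N_{i+2})$. The break of a cyclic extension of degree $p$ is at most $p/(p-1)$ in our normalization, so $G_{F_i}^3$ fixes $F_{i+1}$. By \eqref{eq:shift}, if $G_K^t$ fixes $F_i$, then $G_K^{t+3}$ fixes $F_{i+1}$. A bounded number of such steps finishes the proof.
\end{proof}

\section{Formal groups at the boundary}\label{sec:boundary}

Let $\op_\E$ be the $p$-adic completion of $\op\ps{T}[1/T]$ and $\E$ its fraction field. This is a complete discretely valued field with residue field $\kappa(\!(T)\!)$; the valuation of a series is the least valuation of its coefficients. Put
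$$\Delta_m(Z)=f^{\circ m}(T+Z)-f^{\circ m}(T),\qquad \omega_m(Z)=\Delta_m'(Z)/\Delta_m'(0).$$
The element $f'(f^{\circ m}(T))$ of $\E$ has valuation $\mu$, so
$$\frac{\omega_{m+1}}{\omega_m}=\frac{f'(f^{\circ m}(T)+\Delta_m)}{f'(f^{\circ m}(T))}\in1+\Delta_m\op_\E\ps{Z}.$$
Since $\bar f'=0$, we have $\Delta_m\in(\ip,Z)^{m+1}$. Hence $\omega_m$ converges $(\ip,Z)$-adically to some $\omega\in1+Z\op_\E\ps{Z}$. Let $\Phi$ be the formal group over the field $\E$ with invariant differential $\omega(Z)\,dZ$.

\begin{thm}\label{thm:boundary}
If $\liminf p^{-\mu n}r_n=0$, then $\Phi$ has coefficients in $\op_\E$.
\end{thm}

\begin{proof}
Let $n$ run through an infinite set $I$ along which $\mu n-\log_pr_n\to\infty$. Choose integers $l=l(n)$ such that $n-l\to\infty$ and $\mu l-\log_pr_n\to\infty$. Fix $\epsilon>0$, take $s$, $\epsilon'$, and $\tau_n$ from Lemma \ref{lemma:tau}(2), and fix $m$ with $\mu m\geq s+2B$. We discard finitely many $n$ as needed.

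\emph{Step 1: interpolation.} Let $F$ be the subfield of $M_n$ fixed by $G_{E_l}^B$. By Lemma \ref{lemma:tau}(1) and Proposition \ref{prop:central}, $\Gal(M_n/F)$ commutes with $\tau_n$. Therefore $\tau_n\pi_n\in F(\pi_n)$.

Let $Q_n$ be the minimal polynomial of $\pi_n$ over $F$. It divides $f^{\circ(n-l)}(x)-\pi_l$ in $\op_F\ps{x}$, and $\diff(F/E_l)\leq B+1$ by \eqref{eq:shift}. So Lemmas \ref{lemma:roots} and \ref{lemma:diff} give
\begin{align*}
\mu(n-l)+O(1)\geq v(Q_n'(\pi_n))&\geq\diff(F(\pi_n)/F)\\
&\geq\diff(E_n/E_l)-\diff(F/E_l)\geq\mu(n-l)-O(1).
\end{align*}
The conductor of the order $\op_F[\pi_n]$ is $Q_n'(\pi_n)$ divided by the different \cite[III, \S6]{Serre}, so its valuation is bounded. Thus
$$\tau_n\pi_n=g_n(\pi_n)\quad\text{with}\quad g_n\in p^{-b}\op_F[x],$$
where the integer $b\geq0$ is independent of $n$. Also, by Lemma \ref{lemma:roots}(3), the coefficient of $Z^i$ in $Q_n(\pi_n+Z)$ has valuation at least $v(Q_n'(\pi_n))-iB$. So $Q_n(\pi_n+Z)\to0$ coefficientwise.

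By Weierstrass preparation, $f^{\circ m}(y)-f^{\circ m}(x)$ is a unit of $\op\ps{x,y}$ times a polynomial $W(x,y)\in\op\ps{x}[y]$ that is monic of degree $q^m$ in $y$. Since $\tau_n$ fixes $\pi_{n-m}$, the series $W(x,g_n(x))$ vanishes at $\pi_n$. It therefore lies in $p^{-bq^m}Q_n\op_F\ps{x}$, and so
\begin{equation}\label{eq:W}
W(\pi_n+Z,\,g_n(\pi_n+Z))\to0\quad\text{coefficientwise.}
\end{equation}

\emph{Step 2: passage to the limit.} Choose a nonprincipal ultrafilter on $I$. The bounded sequences in $\cp$ indexed by $I$, modulo those tending to $0$ along the ultrafilter, form a field, valued by the limit of the valuations. Let $\mathbf C$ be its completion. Since $v(\pi_n)\to0$, the map $a(T)\mapsto(a(\pi_n))_n$ from $\op\ps{T}$ to $\mathbf C$ preserves valuations. We use it to regard $\E$ as a subfield of $\mathbf C$.

The coefficients of the polynomials $g_n(\pi_n+Z)-\pi_n$ define a series $g\in p^{-b}\op_{\mathbf C}\ps{Z}$. Its constant term $w$ satisfies $\epsilon'\leq v(w)\leq\epsilon$. By \eqref{eq:W},
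$$W(T+Z,\,T+g(Z))=0.$$
This is a monic equation for $g$ over $\op_{\mathbf C}\ps{Z}$. The Gauss norm is multiplicative on series with bounded coefficients, so $g\in\op_{\mathbf C}\ps{Z}$. As $v(w)>0$, we may substitute $g$ into integral power series.

For $k\geq m$, the series $f^{\circ k}(y)-f^{\circ k}(x)$ is a multiple of $W$, so $\Delta_k(g(Z))=\Delta_k(Z)$. Differentiate, divide by $\Delta_k'(0)$, and let $k\to\infty$ to obtain
\begin{equation}\label{eq:ode}
\omega(g(Z))\,g'(Z)=\omega(Z),\qquad g(0)=w.
\end{equation}

\emph{Step 3: integrality.} Write $\Phi(Y,Z)=\sum_ia_i(Y)Z^i$. Then $a_0=Y$ and $\partial\Phi/\partial Z=\omega(Z)/\omega(\Phi)$. Comparing coefficients expresses $(i+1)a_{i+1}$ as a polynomial over $\op_\E$ in $a_1,\dots,a_i$ and the series $(1/\omega)^{[k]}(Y)$. Hence each $a_i$ lies in $\op_\E\ps{Y}[1/p]$. By \eqref{eq:ode}, the coefficients of $g$ obey the same recursion with $Y=w$. So they are the $a_i(w)$, and $v(a_i(w))\geq0$ for every $i$.

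Suppose the least valuation $\nu$ of a coefficient of some $a_i$ is negative, and is first attained in degree $k$. Then $v(a_i(w))=\nu+kv(w)<0$ whenever $v(w)$ is positive and small enough. Since $\epsilon$ was arbitrary, this is a contradiction.
\end{proof}

\section{Frobenius lifts and analytic actions}\label{sec:frob}

In this section $K=\qp$ and $q=p$. The coefficient of $x^{p-1}$ in $f'$ shows that $\mu=1$.

\begin{prop}\label{prop:lift}
If $\Phi$ has coefficients in $\op_\E$, then $f$ commutes with some $h\in\snc(\zp)$ such that $\bar h=x^p$.
\end{prop}

\begin{proof}
For $s\in T\zp\ps{T}$ with $\bar s\neq0$, let a superscript $s$ denote the effect on coefficients of the endomorphism $T\mapsto s(T)$ of $\E$. From $\Delta_{m+n}=\Delta_m^{f^{\circ n}}\circ\Delta_n$ we get $\omega^{f^{\circ n}}(\Delta_n)\Delta_n'=\Delta_n'(0)\omega$. So $\Delta_n$ is a homomorphism $\Phi\to\Phi^{f^{\circ n}}$, and its kernel has order $p^n$. The nonzero points of $\ker\Delta_1$ are killed by $p$ and have valuation $1/(p-1)$. Since $p$ is a uniformizer of $\E$, it follows that $\Phi$ has height one. Hence $\Delta_n$ is a unit multiple of $[p^n]_\Phi$ in $\op_\E\ps{Z}$.

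Take $s=T^p$. Then $Z^p$ is a homomorphism between the reductions of $\Phi$ and $\Phi^s$. The $p$-divisible groups of these formal groups have \'etale Cartier duals, so $Z^p$ lifts to a homomorphism $\vartheta:\Phi\to\Phi^s$. Because $\vartheta$ commutes with $[p^n]$, the series $\Delta_n^s\circ\vartheta$ is a multiple of $\Delta_n$.

A series whose reduction has zero derivative turns a congruence modulo $p^k$, $k\geq1$, into one modulo $p^{k+1}$. Now $\Delta_n^s$ is a composite of $n$ such series, and $\vartheta\equiv(T+Z)^p-T^p\bmod p$. Therefore
$$f^{\circ n}((T+Z)^p)\equiv f^{\circ n}(T^p)\bmod(p^{n+1},\Delta_n)$$
in $\op_\E\ps{Z}$. Put $R=\zp\ps{T}$ and $R_0=\zp\ps{f^{\circ n}(T)}$. The ring $R\ps{Z}/(\Delta_n)=R\otimes_{R_0}R$ is free over $R$, with base change $\op_\E\ps{Z}/(\Delta_n)$, and $R/p^{n+1}$ injects into $\op_\E/p^{n+1}$. So the congruence holds in $R\otimes_{R_0}R$. By faithfully flat descent, there is an $h_n\in x\zp\ps{x}$ with
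$$f^{\circ n}(x^p)\equiv h_n\circ f^{\circ n}(x)\bmod p^{n+1}.$$

Modulo any power of $p$, we may cancel $f$ on the right. This gives $\bar h_n=x^p$ and $h_{n+1}\circ f\equiv f\circ h_n\bmod p^{n+2}$, and then $h_{n+1}\equiv h_n\bmod p^{n+1}$ by induction. The limit $h$ commutes with $f$. Comparing lowest terms in $h\circ f=f\circ h$ shows that $h'(0)\neq0$.
\end{proof}

We next show that, for a Frobenius lift, Galois acts analytically on consistent sequences. We recall the period rings involved. Let $\mathbf R=\varprojlim_{x\mapsto x^p}\op_{\cp}/p$, valued so that the projection to the first factor preserves valuations less than $1$. Let $\mathbf A=W(\mathbf R)$, with Frobenius $\varphi$ and Fontaine's map $\theta:\mathbf A\to\op_{\cp}$. For $r>0$, the formula $\nu_r(\sum p^i[x_i])=\min_i\{i+rv(x_i)\}$ defines a multiplicative valuation. Invert $p$ and the nonzero Teichm\"uller elements of $\mathbf A$, and let $\mathbf B$ and $\mathbf B_1$ be the completions for $\nu=\min\{\nu_1,\nu_p\}$ and for $\nu_1$. These are $\qp$-Banach algebras on which $G_{\qp}$ acts isometrically, and $\nu=\nu_1$ on $\mathbf A$.

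We use the computation of the cohomology of $\op(1)$ on the Fargues--Fontaine curve \cite{FF}, \cite[\S II.2]{FS}: \emph{the map $\varphi-p:\mathbf B\to\mathbf B_1$ is surjective, and $\theta$ maps its kernel onto $\cp$ with kernel of dimension one over $\qp$.}

\begin{prop}\label{prop:analytic}
If $h\in\snc(\zp)$ and $\bar h=x^p$, then $\log[\qp(\Lambda_h(n)):\qp]=O(n^2)$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the profinite set of $h$-consistent sequences. Fix $k$ such that $v<1/p^2$ on $\Omega_h(k)$. For $y\in\Sigma$, the element $(y_{k+i}\bmod p)_{i\geq0}$ of $\mathbf R$ has a unique lift $Y\in\mathbf A$ with $\varphi(Y)=h(Y)$, and $\theta(\varphi^{-i}Y)=y_{k+i}$ \cite[Lemme 9.3]{Colmez}. The map $y\mapsto Y$ is Galois equivariant. The series $u=h'/p$ has Weierstrass degree at most $p-1$, so the reduction of $u(\varphi^{-i}Y)$ has valuation less than $1/p$ for all $i\geq0$.

\emph{Step 1: comparison of distances.} Suppose $y',y''\in\Sigma$ agree at index $k+j$, where $j\geq0$, but not at $k+j+1$. We claim that
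\begin{equation}\label{eq:holder}
j\leq\nu(Y'-Y'')\leq2j+O(1).
\end{equation}
Put $D_i=\varphi^{-i}(Y'-Y'')$, so $D_{i-1}=h(\varphi^{-i}Y')-h(\varphi^{-i}Y'')$. We have $\nu(D_j)\geq1$ and $\nu(D_{i-1})\geq\min\{\nu(D_i)+1,p\nu(D_i)\}$. Hence $\nu(D_i)\geq j-i+1$ for $i\leq j$, which gives the lower bound.

Apply Lemma \ref{lemma:roots}(4) to $h$, with $J=J(1)$. It gives $v(\bar D_{j+1+J})<1$, so $\nu(D_i)\leq v(\bar D_i)<p^{J+3}$ for $i\geq j-2$. For $1\leq i\leq j-2$, Taylor's formula gives $D_{i-1}/D_i\equiv pu(\varphi^{-i}Y'')\bmod D_i$. As $\nu(D_i)\geq3$, we get $\nu(D_{i-1})\leq\nu(D_i)+2$. This proves \eqref{eq:holder}.

\emph{Step 2: a chart.} Fix $y\in\Sigma$. Near $0\in\mathbf B$, consider the $\qp$-analytic map
$$\Psi(D)=\big(\varphi(Y+D)-h(Y+D),\;\theta(D)\big)\in\mathbf B_1\times\cp.$$
It vanishes at $0$, where its derivative is $D\mapsto(\varphi D-pu(Y)D,\,\theta D)$. There is an $\alpha\in\mathbf A$ with $\varphi(\alpha)=u(Y)\alpha$ and $\bar\alpha^{p-1}=\bar u(\bar Y)$: each successive approximation requires a root in $\mathbf R$ of a monic polynomial. Since $v(\bar\alpha)<1/p$, the element $\alpha$ is a unit of $\mathbf B$. In terms of $D'=D/\alpha$ the derivative is $\big(\varphi(\alpha)(\varphi-p)D',\,\theta(\alpha)\theta(D')\big)$. It is therefore surjective with one-dimensional kernel.

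Choose a continuous linear form $\xi:\mathbf B\to\qp$ that is nonzero on this kernel. The analytic inverse function theorem for Banach spaces applies to $(\Psi,\xi)$. After rescaling $\xi$, it provides $\beta_i\in\mathbf B$ with $\nu(\beta_i)\geq i$ such that every sufficiently small zero $D$ of $\Psi$ has $\xi(D)\in\zp$ and $D=\sum_{i\geq1}\beta_i\xi(D)^i$.

For a large constant $a$, let $V=\{y'\in\Sigma\mid y'_k=y_k,\ \nu(Y'-Y)\geq a\}$. It is open by \eqref{eq:holder}. The $\sigma\in G_{\qp}$ with $\sigma y\in V$ form an open subgroup $G_V$ that preserves $V$. For $y'\in V$ put $z(y')=\xi(Y'-Y)$. Then $Y'=Y+\sum\beta_iz(y')^i$, so
$$z(\sigma y')=z(\sigma y)+\sum_{i\geq1}\xi(\sigma\beta_i)\,z(y')^i\qquad(\sigma\in G_V).$$

\emph{Step 3: counting.} The $i$th coefficient of this series lies in $p^{i-O(1)}\zp$, uniformly in $\sigma$. Modulo $p^N$ there are only $p^{O(N^2)}$ such series. If $\sigma$ and $\sigma'$ give the same one, then $\nu(\sigma Y'-\sigma'Y')\geq N$ for all $y'\in V$. For a suitable $N=2n+O(1)$, this forces $\sigma y'_n=\sigma'y'_n$ by \eqref{eq:holder}. So $G_V$, and hence $G_{\qp}$, induces only $p^{O(n^2)}$ maps on $\{y'_n\mid y'\in V\}$. Finitely many sets $V$ cover $\Sigma$, and the result follows.
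\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Main Theorem \ref{thm:main}]
Suppose $f$ is an endomorphism of a formal group over $\op$, whose $p$-torsion has order $p^d$. Then $\Llf(n)$ is an abelian $p$-group of order $q^n$ with at most $d$ generators, on which $G_K$ acts by automorphisms. So $[K_n:K]\leq q^{nd}$, proving (1).

Since $f$ is \'etale, $p^\mu=|f'(0)|^{-1}$. Suppose the conclusion of (2) fails. By Lemma \ref{lemma:roots}(2), some $f$-consistent sequence has $\liminf p^{-\mu n}r_n=0$. By Theorem \ref{thm:boundary}, $\Phi$ has coefficients in $\op_\E$.

As $f'/f'(0)$ is a unit of $\op\ps{x}$, every $\omega_m$ lies in $\op\ps{T,Z}$, and so does $\omega$. The coefficients of $\Phi$ therefore lie in $\op\ps{T}[1/p]\cap\op_\E=\op\ps{T}$. Setting $T=0$ gives a formal group $\Phi_0$ over $\op$ whose invariant differential is $\lambda(Z)\,dZ$, with
$$\lambda(Z)=\lim_m\,(f^{\circ m})'(Z)/f'(0)^m.$$
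The chain rule gives $\lambda(f)f'=f'(0)\lambda$. So the logarithm $L$ of $\Phi_0$ satisfies $L\circ f=f'(0)L$, and $f$ is an endomorphism of $\Phi_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:galois}]
We first show that $f$ is \'etale in case (1). If not, then $f'(0)$ is a uniformizer and $\bar f'\neq0$. Fix an $f$-consistent sequence $(\pi_n)$. By Eisenstein's criterion the elements of $\Oof(n)$ are conjugate, $E_n=K(\pi_n)$ is totally ramified over $K$, and $\pi_n$ is a uniformizer of $E_n$.

In this paragraph we use the integer-valued valuation of $E_n$ and the usual normalization of Herbrand functions. The Herbrand function of $E_n/E_{n-1}$ is determined by the Newton polygon, in degrees $1$ to $q$, of
$$f(\pi_n+\pi_nZ)-f(\pi_n)=\sum_{i\geq1}\pi_n^if^{[i]}(\pi_n)Z^i.$$
For large $n$ the valuation of the $i$th coefficient is $i+\wideg(f^{[i]})$ if that is finite; otherwise it tends to infinity. It is finite for $i=1$ and $i=q$. So for large $n$ the Herbrand function is a fixed function $\phi_0$. It is the identity on some interval $[0,i_0]$, with $i_0\geq0$, and has slope at most $1-1/q$ just to the right of $i_0$. For fixed $m$ and large $n$, the Herbrand function $\phi_0^{\circ m}$ of $E_n/E_{n-m}$ is then the identity on $[0,i_0]$ and has slope at most $(1-1/q)^m$ just to the right. If $E_n/K$ is Galois and $H=\Gal(E_n/E_{n-m})$, this slope is $1/[H_{i_0}:H_{i_0+1}]\geq1/|\kappa|$. For large $m$ this is a contradiction.

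So $f$ is \'etale in both cases. In case (1), infinitely many of the normal closures in Main Theorem \ref{thm:main}(2) have degree at most $q^n$. In case (2), the subgroups of their Galois groups need boundedly many generators, since a compact $p$-adic Lie group has finite rank \cite{DDMS}. Either way $f$ must be an endomorphism of a formal group over $\op$.

Let $z$ be multiplication on this formal group by a primitive $e$th root of unity in $\zp$. If $u$ commutes with $f$, then $z\circ u$ and $u\circ z$ commute with $f$ and have the same linear coefficient. They are equal by \cite[Proposition 1.1]{Lubin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
If there is no such $h$, then $\Phi$ is not integral, by Proposition \ref{prop:lift}. Theorem \ref{thm:boundary} with $\mu=1$, together with \eqref{eq:trivial}, gives $\log[K_n:\qp]\asymp p^n$.

If $h$ exists, it preserves $\Llf(n)$. The nonzero elements of this set have valuations between $p^{-n}$ and a constant, and $v(h(x))\geq\min\{v(x)+1,pv(x)\}$. Hence $\Llf(n)\subseteq\Lambda_h(n+O(1))$, and Proposition \ref{prop:analytic} applies.
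\end{proof}

\begin{remark}
We close with two examples over $\zp$. Let $N=p(p+1)$ and $f=(1+x)^p-1+x^N$, which is \'etale. The series $L=x+\cdots$ with $L\circ f=pL$ is congruent to $\log(1+x)+x^N/(p-p^N)$ modulo $x^{N+1}$. Since $p\nmid\binom Np$, the formal group with logarithm $L$ is not integral. So $\log[K_n:\qp]\asymp p^n$.

By contrast, $f=x^p+p^3x$ has $\log[K_n:\qp]=O(n^2)$. It is not \'etale, so it is not an endomorphism of a formal group over $\zp$. Its critical values have valuation $2p/(p-1)$, whereas the nonzero elements of $\Llf$ have valuation at most $3/(p-1)$. Hence all its iterates have simple roots.
\end{remark}

\end{document}
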